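\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\av}{\mathrm{av}}

\begin{document}

\title{Short proofs of spectral estimates for Riemannian submersions with fibers of basic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 58J50, 35P15, 43A07.}
\footnotetext{\emph{Key words and phrases.} Bottom of spectrum, Riemannian submersion, basic mean curvature, amenability, modular function.}}

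\begin{abstract}
Polymerakis bounded the bottom of the spectrum of a Riemannian submersion with fibers of basic mean curvature in terms of a Schr\"odinger operator on the base, and related the equality case for principal bundles to amenability and unimodularity. We give short proofs of both theorems in full generality. The first comes from completing a square. For the second, we average a test function over F{\o}lner sets in one direction and write down an invariant mean in the other. We use neither isoperimetric inequalities nor results on Riemannian coverings.
\end{abstract}

\section{Introduction}

A Riemannian submersion $p\colon M_2\to M_1$ splits the energy of a function on $M_2$ into a horizontal and a vertical part. One expects the first to be governed by an operator on $M_1$, and the second by the fibers $F_x:=p^{-1}(x)$. Polymerakis \cite{P} made this precise when the unnormalized mean curvature $H$ of the fibers is basic, by means of the operator
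\begin{equation}\label{operator}
S=\Delta+\frac14\|p_*H\|^2-\frac12\diver p_*H
\end{equation}
on $M_1$. The purpose of this paper is to simplify the proofs of his two main theorems. We write $\lambda_0$ for the bottom of the spectrum, and completeness is assumed only where it is stated.

\begin{theorem}[{\cite[Theorem 1.1]{P}}]\label{thm basic}
Suppose that the fibers of a Riemannian submersion $p\colon M_2\to M_1$ have basic mean curvature, and set $\Lambda:=\inf_{x\in M_1}\lambda_0(F_x)$. Then
\[
\lambda_0(M_2)\ge\lambda_0(S)+\Lambda .
\]
When $\lambda_0(S)\notin\sigma_{\ess}(S)$, equality forces $\lambda_0(F_x)=\Lambda$ for almost every $x\in M_1$.
\end{theorem}

The original proof, following \cite{Psub}, pushes a test function down to a Lipschitz function on $M_1$ by taking its $L^2$-norm along the fibers. The equality case is then settled by a compactness result for minimizing sequences. We instead complete a square on $M_2$ with the vector field $\frac12H+\grad\ln(\psi\circ p)$, where $\psi$ is a positive eigenfunction on a domain in $M_1$. For compact minimal fibers, this device is due to Bessa, Montenegro and Piccione \cite{Bessa}. Applied to the perturbed operators $S+W$, it also gives the equality case, in the quantitative form \eqref{quantitative}.

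The second theorem concerns a Lie group $G$, with identity component $G_0$, that acts smoothly, freely, properly and isometrically on $M_2$, with $0<\dim G<\dim M_2$. The quotient map $p\colon M_2\to M_1:=M_2/G$ is a Riemannian submersion, said to \emph{arise from the action of} $G$. Its mean curvature is horizontal and $G$-invariant, hence basic.

\begin{theorem}[{\cite[Theorem 1.3]{P}}]\label{thm group}
The following hold for a Riemannian submersion $p\colon M_2\to M_1$ arising from the action of a Lie group $G$.
\begin{enumerate}
\item[(i)] If $G$ is amenable and $G_0$ is unimodular, then $\lambda_0(M_2)=\lambda_0(S)$.
\item[(ii)] If $G$ is amenable, $G_0$ is unimodular and $M_1$ is complete, then $\sigma(S)\subset\sigma(M_2)$.
\item[(iii)] If $\lambda_0(M_2)=\lambda_0(S)\notin\sigma_{\ess}(S)$, then $G$ is amenable and $G_0$ is unimodular.
\end{enumerate}
\end{theorem}

For discrete groups, such statements go back to Brooks \cite{Br1,Br2}. The covering analogues of (i), (ii) and (iii) were established in \cite{BMP}, \cite{Pspec} and \cite{Ppres}, respectively. The survey \cite{BP} describes this development and simplifies the proof of the last of them. The proof of Theorem \ref{thm group} in \cite{P} factors $p$ through $M_2/G_0$ and invokes all three covering theorems. For the connected group, it uses Hoke's theorem \cite{Hoke} on the Cheeger constant of Lie groups, the Cheeger and Buser inequalities, and cut-off functions glued along local sections. Compact groups are treated separately.

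None of this is needed below, and all groups are treated at once. For (i) and (ii), we average one test function over a F{\o}lner set. This commutes with the Laplacian, so there are no error terms to estimate, and the norm of the average is computed by a change of variables. For (iii), a minimizing sequence on $M_2$ yields almost invariant densities on $G$. The reason is that a bump function differs from each of its translates by a divergence. Apart from textbook material, we quote only F{\o}lner's criterion and, for (ii), essential self-adjointness on complete manifolds.

Several of the ideas have earlier sources. Saloff-Coste and Woess \cite{SW} compared invariant operators with reduced operators on the quotient, using amenability and the modular function. Their work, on cocompact actions, is the closest in spirit to Section \ref{sec group}. Proposition \ref{averaging} is the classical weak containment argument for amenable groups \cite{Hul}, applied to an inner product of the kind used in induction of representations \cite{Rieffel}. Dividing by a lifted ground state appears in \cite{Br2,Su}, and the passage from almost invariant densities to a mean is Day's \cite{Day}. Lemma \ref{weight} adapts \cite[Corollary 4.3]{P} to groups that need not be unimodular.

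Section \ref{sec prelim} fixes notation and lists the standard facts that we use. Theorem \ref{thm basic} is proved in Section \ref{sec basic}, and Theorem \ref{thm group} in Section \ref{sec group}.

\section{Preliminaries}\label{sec prelim}

Manifolds have no boundary and, with the exception of fibers and Lie groups, are connected. Functions are real-valued, and $\Delta=-\diver\grad$. Let $T=\Delta+V$, with $V\in C^\infty(M)$, be bounded from below on $C_c^\infty(M)$. Spectra refer to the Friedrichs extension of $T$, so that $\lambda_0(T)$ is the infimum of $\langle Tf,f\rangle$ over all $f\in C_c^\infty(M)$ with $\|f\|_{L^2}=1$. For $T=\Delta$ we write $\sigma(M)$ and $\lambda_0(M)$. We need three classical facts.

\begin{enumerate}
\item[(A)] If $\lambda_0(T)\notin\sigma_{\ess}(T)$, then $\lambda_0(T)$ is a simple, isolated eigenvalue with a smooth, positive eigenfunction. (The absolute value of an eigenfunction is again a minimizer, and is positive by the strong maximum principle.) In particular, this applies on connected, precompact, smoothly bounded domains.
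\item[(B)] If $M$ is complete, then $T$ is essentially self-adjoint on $C_c^\infty(M)$ (see \cite{BMS}).
\item[(C)] Every $b\in C_c^\infty(M)$ with $\int_M b=0$ is the divergence of a compactly supported smooth vector field. For oriented $M$, this says that integration is injective on the top compactly supported de Rham cohomology \cite[Chapter 17]{Lee}. Otherwise, solve the equation on the orientation double cover and average over the deck involution.
\end{enumerate}

\subsection{Riemannian submersions}

Let $p\colon M_2\to M_1$ be a Riemannian submersion. We denote by $\tilde h=h\circ p$ the lift of a function and by $\tilde Y$ the horizontal lift of a vector field. The mean curvature $H$ is the trace of the second fundamental form of the fibers, and is \emph{basic} if it is the lift of a field $p_*H$. The horizontal and vertical parts of the gradient are written $\grad^h$ and $\grad^v$. Taking the trace of $\nabla\tilde Y$ separately over horizontal and vertical vectors gives
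\begin{equation}\label{div}
\diver\tilde Y=\widetilde{\diver Y}-\langle\tilde Y,H\rangle .
\end{equation}
The divergence theorem shows that $\langle Sh,h\rangle=\int_{M_1}\|\grad h+\frac12h\,p_*H\|^2$ for $h\in C_c^\infty(M_1)$, so $S$ is bounded from below.

For a continuous function $f$ on $M_2$ that is non-negative or compactly supported, we put $f_{\av}(x):=\int_{F_x}f$. Then $\int_{M_2}f=\int_{M_1}f_{\av}$. If $f$ is compactly supported, then $f_{\av}$ is continuous and compactly supported, and it is smooth when $f$ is.

The function $x\mapsto\lambda_0(F_x)$ is Borel. Indeed, every element of $C_c^\infty(F_x)$ extends to some $f\in C_c^\infty(M_2)$. Hence $\{x:\lambda_0(F_x)<t\}$ is the union, over all such $f$, of the open sets where $(\|\grad^vf\|^2)_{\av}<t\,(f^2)_{\av}$.

\subsection{Lie groups}

Let $dg$ be a left Haar measure on a Lie group $G$, and write $|K|$ for the measure of a set $K$. The \emph{modular function} is the smooth homomorphism $\delta\colon G\to(0,\infty)$ for which
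\begin{equation}\label{modular}
\int_G\phi(ga)\,dg=\delta(a)^{-1}\int_G\phi(g)\,dg,\qquad
\int_G\phi(g^{-1})\,dg=\int_G\phi(g)\delta(g)^{-1}\,dg .
\end{equation}
Since $G_0$ is open in $G$, it is unimodular exactly when $\delta=1$ on $G_0$.

The group $G$ is \emph{amenable} if $L^\infty(G)$ has a left-invariant mean. In that case, F{\o}lner's criterion (\cite{EG}, \cite[Appendix G]{BHV}) provides compact sets $K_n\subset G$ of positive measure with
\begin{equation}\label{folner}
\frac{|K_n\cap a^{-1}K_n|}{|K_n|}\to1\quad\text{for every }a\in G .
\end{equation}

\begin{lemma}\label{unimodular}
If $\lambda_0(G)=0$ for some left-invariant metric, then $G_0$ is unimodular.
\end{lemma}

\begin{proof}
Let $\xi$ be a left-invariant vector field and $f\in C_c^\infty(G)$. Apply the first formula of \eqref{modular} to $\phi=f^2$ and $a=\exp t\xi$, and differentiate at $t=0$. This gives
\[
|\delta_*(\xi)|\int_Gf^2=2\Big|\int_Gf\,\xi(f)\Big|\le2\|\xi\|\,\|f\|_{L^2}\|\grad f\|_{L^2}.
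\]
Thus $\delta_*(\xi)^2\le4\|\xi\|^2\lambda_0(G)=0$ for all $\xi$, and $\delta=1$ on $G_0$.
\end{proof}

\section{Submersions with fibers of basic mean curvature}\label{sec basic}

In this section $H$ is assumed to be basic. Both theorems rest on the following computation.

\begin{lemma}\label{square}
Let $\psi$ be a smooth, positive function on an open set $U\subset M_1$, and consider the field $X_\psi:=\frac12H+\grad\ln\tilde\psi$ on $p^{-1}(U)$. Then
\begin{equation}\label{riccati}
\diver X_\psi+\|X_\psi\|^2=-\widetilde{S\psi}/\tilde\psi ,
\end{equation}
and every $f\in C_c^\infty(p^{-1}(U))$ satisfies
\begin{equation}\label{identity}
\int_{M_2}\|\grad^hf\|^2=\int_{M_2}\frac{\widetilde{S\psi}}{\tilde\psi}f^2+\int_{M_2}\|\grad^hf-fX_\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The field $X_\psi$ is the lift of $Y=\frac12p_*H+\grad\ln\psi$. By \eqref{div}, the left side of \eqref{riccati} is the lift of
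\[
\diver Y+\|Y-\tfrac12p_*H\|^2-\tfrac14\|p_*H\|^2
=\tfrac12\diver p_*H-\frac{\Delta\psi}{\psi}-\tfrac14\|p_*H\|^2=-\frac{S\psi}{\psi}.
\]
To get \eqref{identity}, expand the square and use $-\int\langle\grad f^2,X_\psi\rangle=\int f^2\diver X_\psi$.
\end{proof}

Whenever $\lambda_0(S)\notin\sigma_{\ess}(S)$, we denote by $\varphi$ the positive eigenfunction from (A), normalized in $L^2(M_1)$. We also fix $\gamma>0$ such that $\sigma(S)$ does not meet $(\lambda_0(S),\lambda_0(S)+\gamma)$.

\begin{proposition}\label{horizontal}
Let $f\in C_c^\infty(M_2)$ with $\|f\|_{L^2}=1$. Then $\int_{M_2}\|\grad^hf\|^2\ge\lambda_0(S)$. If $\lambda_0(S)\notin\sigma_{\ess}(S)$, then every Borel function $W\colon M_1\to[0,\gamma]$ satisfies
\begin{equation}\label{gap}
\int_{M_2}\big(\|\grad^hf\|^2+\tilde Wf^2\big)\ge\lambda_0(S)+\frac13\int_{M_1}W\varphi^2 .
\end{equation}
\end{proposition}

\begin{proof}
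Let $W\ge0$ be smooth. Choose a connected, precompact, smoothly bounded domain $U\supset p(\supp f)$, with $U=M_1$ if $M_1$ is compact. Let $\psi>0$ be the first Dirichlet eigenfunction of $S+W$ on $U$. Its eigenvalue $S\psi/\psi+W$ is at least $\lambda_0(S+W)$, so \eqref{identity} gives
\[
\int_{M_2}\big(\|\grad^hf\|^2+\tilde Wf^2\big)\ge\lambda_0(S+W).
\]
The case $W=0$ is the first assertion.

Now suppose that $\lambda_0(S)\notin\sigma_{\ess}(S)$ and $W\le\gamma$. Write $h\in C_c^\infty(M_1)$ with $\|h\|_{L^2}=1$ as $h=c\varphi+k$, where $k\perp\varphi$. The spectral theorem gives $\gamma\|k\|_{L^2}^2\le\langle Sh,h\rangle-\lambda_0(S)$. Since $c^2+\|k\|_{L^2}^2=1$ and $\int W\varphi^2\le\gamma$, we have
\[
\int W\varphi^2\le\int W(h-k)^2+\gamma\|k\|_{L^2}^2\le2\int Wh^2+3\gamma\|k\|_{L^2}^2
\le3\big(\langle(S+W)h,h\rangle-\lambda_0(S)\big).
\]
Taking the infimum over $h$ proves \eqref{gap} for smooth $W$. A Borel function $W\colon M_1\to[0,\gamma]$ is an almost everywhere limit of smooth ones, and \eqref{gap} passes to the limit by dominated convergence.
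\end{proof}

\begin{proof}[Proof of Theorem \ref{thm basic}]
Let $f\in C_c^\infty(M_2)$ with $\|f\|_{L^2}=1$. Restricting $f$ to each fiber, we obtain
\[
\int_{M_2}\|\grad f\|^2\ge\int_{M_2}\big(\|\grad^hf\|^2+\lambda_0(F_{p(z)})f^2\big)\,dz .
\]
The first assertion of Proposition \ref{horizontal} now gives $\lambda_0(M_2)\ge\lambda_0(S)+\Lambda$. If $\lambda_0(S)\notin\sigma_{\ess}(S)$, we use \eqref{gap} with $W(x)=\min\{\gamma,\lambda_0(F_x)-\Lambda\}$ and find
\begin{equation}\label{quantitative}
\lambda_0(M_2)\ge\lambda_0(S)+\Lambda+\frac13\int_{M_1}\min\{\gamma,\lambda_0(F_x)-\Lambda\}\,\varphi^2(x)\,dx .
\end{equation}
As $\varphi>0$, the integral vanishes only if $\lambda_0(F_x)=\Lambda$ almost everywhere.
\end{proof}

\section{Submersions arising from Lie group actions}\label{sec group}

From now on, $p$ arises from the action of $G$. We first encode the volume elements of the fibers in a function $w$ on $M_2$. Assertions (i) and (ii) of Theorem \ref{thm group} are proved in Subsection \ref{sub average}, and assertion (iii) in Subsection \ref{sub mean}.

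\subsection{Volume elements of the fibers}

For $z\in M_2$, the orbit map $g\mapsto gz$ is a diffeomorphism from $G$ to $F_{p(z)}$, and it pulls the metric of the fiber back to a left-invariant metric. The volume element of this metric is therefore $w(z)^{-2}dg$ for some $w(z)>0$. The function $w$ is smooth, since $w(z)^{-2}$ is the Jacobian of the orbit map at the identity. By definition,
\begin{equation}\label{fiber}
f_{\av}(p(z))=w(z)^{-2}\int_Gf(gz)\,dg .
\end{equation}

\begin{lemma}\label{weight}
We have $w(az)=\delta(a)^{-1/2}w(z)$ for all $a\in G$ and $z\in M_2$. If $G_0$ is unimodular, then $\grad\ln w=\frac12H$, and
\begin{equation}\label{intertwine}
\Delta(w\tilde h)=w\,\widetilde{Sh}\quad\text{for all }h\in C^\infty(M_1).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{modular} by comparing \eqref{fiber} at $z$ and at $az$. If $c$ is a horizontal curve, then the embeddings $g\mapsto gc(t)$ form a normal variation of a fiber, with volume elements $w(c(t))^{-2}dg$. The first variation formula gives $\frac{d}{dt}\ln w(c(t))^{-2}=-\langle H,c'(t)\rangle$, that is, $\grad^h\ln w=\frac12H$.

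If $G_0$ is unimodular, then $w$ is $G_0$-invariant, so $\grad^vw=0$. For positive $h$ we then have $X_h=\grad\ln(w\tilde h)$, and \eqref{riccati} is exactly \eqref{intertwine}. Every smooth function is a difference of two positive ones.
\end{proof}

Let $f\in C_c^\infty(M_2)$, and let $u\ge0$ be continuous on $M_2$. Combining the first claim of the lemma with \eqref{fiber} and \eqref{modular}, we get
\begin{align}
\int_G\delta(g)^{-1/2}f(gz)\,dg&=w(z)\,(wf)_{\av}(p(z)),\label{half}\\
\int_Gu(g^{-1}z)\,dg&=(w^2u)_{\av}(p(z)).\label{full}
\end{align}

\subsection{Averaging over F{\o}lner sets}\label{sub average}

Suppose that $G$ is amenable, and take $K_n$ as in \eqref{folner}. For $f\in C_c^\infty(M_2)$, define $Pf\in C_c^\infty(M_1)$ and $A_nf\in C_c^\infty(M_2)$ by
\[
Pf:=(wf)_{\av},\qquad A_nf(z):=|K_n|^{-1/2}\int_{K_n}\delta(g)^{-1/2}f(gz)\,dg .
\]
Since $G$ acts by isometries, $A_n$ commutes with $\Delta$.

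\begin{proposition}\label{averaging}
For all $f_1,f_2\in C_c^\infty(M_2)$, we have
\[
\langle A_nf_1,A_nf_2\rangle_{L^2(M_2)}\to\langle Pf_1,Pf_2\rangle_{L^2(M_1)} .
\]
\end{proposition}

\begin{proof}
The function $\kappa(a):=\int_{M_2}f_1(az)f_2(z)\,dz$ is continuous on $G$, and has compact support because the action is proper. We substitute $g=ak$, for which $dg=\delta(k)\,da$, and obtain
\begin{align*}
\langle A_nf_1,A_nf_2\rangle
&=\frac1{|K_n|}\int_{K_n}\int_{K_n}\delta(gk)^{-1/2}\kappa(gk^{-1})\,dg\,dk\\
&=\int_G\frac{|K_n\cap a^{-1}K_n|}{|K_n|}\,\delta(a)^{-1/2}\kappa(a)\,da .
\end{align*}
By \eqref{folner} and dominated convergence, the limit is $\int_G\delta(a)^{-1/2}\kappa(a)\,da$. By \eqref{half}, this equals $\int_{M_2}\widetilde{Pf_1}\,wf_2=\langle Pf_1,Pf_2\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm group}(i) and (ii)]
For $f\in C_c^\infty(M_2)$ and $h\in C_c^\infty(M_1)$ we have $\langle Pf,h\rangle=\int_{M_2}fw\tilde h$. Hence \eqref{intertwine} and Green's formula give $P\Delta=SP$.

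Let $h\in C_c^\infty(M_1)$ with $\|h\|_{L^2}=1$. Choose $b\in C_c^\infty(M_2)$ with $Pb>0$ on $\supp h$; a finite sum of bump functions will do. Then $f:=b\tilde h/\widetilde{Pb}$, extended by zero, lies in $C_c^\infty(M_2)$ and satisfies $Pf=h$. Put $f_n:=A_nf$. For every $\lambda\in\mathbb R$, Proposition \ref{averaging} applied to $f$, $\Delta f$ and $(\Delta-\lambda)f$ yields
\[
\|f_n\|_{L^2}\to1,\qquad\langle\Delta f_n,f_n\rangle\to\langle Sh,h\rangle,\qquad
\|(\Delta-\lambda)f_n\|_{L^2}\to\|(S-\lambda)h\|_{L^2}.
\]
The first two limits show that $\lambda_0(M_2)\le\lambda_0(S)$, and Theorem \ref{thm basic} gives the reverse inequality. This proves (i).

The first and third limits show that $\operatorname{dist}(\lambda,\sigma(M_2))\le\|(S-\lambda)h\|_{L^2}$. If $M_1$ is complete and $\lambda\in\sigma(S)$, then by (B) the right side can be made arbitrarily small. This proves (ii).
\end{proof}

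\subsection{Construction of an invariant mean}\label{sub mean}

\begin{proof}[Proof of Theorem \ref{thm group}(iii)]
Theorem \ref{thm basic} shows that $\Lambda=0$, and then that $\lambda_0(F_x)=0$ for almost every $x$. Each fiber is isometric to $G$ with a left-invariant metric, so $G_0$ is unimodular by Lemma \ref{unimodular}. It remains to prove that $G$ is amenable.

Choose $f_n\in C_c^\infty(M_2)$ with $\|f_n\|_{L^2}=1$ and $\varepsilon_n:=\int\|\grad f_n\|^2-\lambda_0(S)\to0$. Adding the vertical energy to both sides of \eqref{identity}, with $\psi=\varphi$, gives
\[
\int_{M_2}\|\grad f_n-f_nX_\varphi\|^2=\varepsilon_n .
\]
Set $\Phi:=w\tilde\varphi$ and $u_n:=f_n^2/\Phi^2$. By Lemma \ref{weight} we have $X_\varphi=\grad\ln\Phi$, and therefore $\Phi^2\grad u_n=2f_n(\grad f_n-f_nX_\varphi)$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{small}
\int_{M_2}\Phi^2\|\grad u_n\|\le2\sqrt{\varepsilon_n}.
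\end{equation}

For a continuous, compactly supported $b\ge0$ on $M_2$, put $W_b:=b_{\av}/\varphi^2$. This function on $M_1$ is continuous and compactly supported, hence bounded. By \eqref{full}, every continuous $u\ge0$ on $M_2$ satisfies
\begin{equation}\label{transfer}
\int_G\int_{M_2}u(g^{-1}z)\,b(z)\,dz\,dg=\int_{M_1}b_{\av}\,(w^2u)_{\av}=\int_{M_2}\tilde W_b\,\Phi^2u .
\end{equation}
Fix a non-zero $b\in C_c^\infty(M_2)$ with $b\ge0$, scaled so that $W_b\le\gamma$, and define
\[
v_n(g):=\int_{M_2}u_n(g^{-1}z)\,b(z)\,dz\ge0 .
\]
By \eqref{transfer} and \eqref{gap}, the functions $v_n$ are integrable, and their mass stays away from zero:
\begin{equation}\label{mass}
\int_Gv_n=\int_{M_2}\tilde W_bf_n^2\ge\frac13\int_{M_1}W_b\varphi^2-\varepsilon_n=\frac13\int_{M_2}b-\varepsilon_n .
\end{equation}

Let $a\in G$. The function $b\circ a^{-1}-b$ has integral zero and $M_2$ is connected. By (C), it equals $\diver Z$ for a compactly supported vector field $Z$, which does not depend on $n$. Hence
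\[
|v_n(a^{-1}g)-v_n(g)|=\Big|\int_{M_2}u_n(g^{-1}z)\diver Z(z)\,dz\Big|
\le\int_{M_2}\|\grad u_n\|(g^{-1}z)\,\|Z(z)\|\,dz .
\]
Integrating over $G$ and using \eqref{transfer} and \eqref{small}, we conclude that
\begin{equation}\label{invariant}
\int_G|v_n(a^{-1}g)-v_n(g)|\,dg\le2\sqrt{\varepsilon_n}\,\max W_{\|Z\|}\to0 .
\end{equation}
For large $n$, the functionals $\phi\mapsto\int_G\phi v_n\big/\int_Gv_n$ are means on $L^\infty(G)$. By the Banach--Alaoglu theorem they have a weak$^*$ cluster point, which is again a mean. It is left-invariant by \eqref{mass} and \eqref{invariant}, so $G$ is amenable.
\end{proof}

\begin{remark}
The arguments also apply to discrete $G$ with the counting measure, where $H=0$, $w=1$ and $S=\Delta$. They thus reprove, for the Laplacian and normal coverings, the theorems of \cite{BMP,Pspec,Ppres} mentioned in the introduction.
\end{remark}

\begin{thebibliography}{99}

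\bibitem{BMP} W. Ballmann, H. Matthiesen and P. Polymerakis, \emph{On the bottom of spectra under coverings}, Math. Z. \textbf{288} (2018), 1029--1036.

\bibitem{BP} W. Ballmann and P. Polymerakis, \emph{Bottom of spectra and coverings}, arXiv:1911.04371.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Bessa} G. P. Bessa, J. F. Montenegro and P. Piccione, \emph{Riemannian submersions with discrete spectrum}, J. Geom. Anal. \textbf{22} (2012), 603--620.

\bibitem{BMS} M. Braverman, O. Milatovic and M. Shubin, \emph{Essential self-adjointness of Schr\"odinger-type operators on manifolds}, Russian Math. Surveys \textbf{57} (2002), 641--692.

\bibitem{Br1} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. \textbf{56} (1981), 581--598.

\bibitem{Br2} R. Brooks, \emph{The bottom of the spectrum of a Riemannian covering}, J. Reine Angew. Math. \textbf{357} (1985), 101--114.

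\bibitem{Day} M. M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957), 509--544.

\bibitem{EG} W. R. Emerson and F. P. Greenleaf, \emph{Covering properties and F{\o}lner conditions for locally compact groups}, Math. Z. \textbf{102} (1967), 370--384.

\bibitem{Hoke} H. F. Hoke III, \emph{Lie groups that are closed at infinity}, Trans. Amer. Math. Soc. \textbf{313} (1989), 721--735.

\bibitem{Hul} A. Hulanicki, \emph{Means and F{\o}lner condition on locally compact groups}, Studia Math. \textbf{27} (1966), 87--104.

\bibitem{Lee} J. M. Lee, \emph{Introduction to smooth manifolds}, 2nd ed., Springer, 2013.

\bibitem{Pspec} P. Polymerakis, \emph{On the spectrum of differential operators under Riemannian coverings}, arXiv:1803.03223.

\bibitem{Ppres} P. Polymerakis, \emph{Coverings preserving the bottom of the spectrum}, J. Spectr. Theory \textbf{12} (2022), 993--1022.

\bibitem{Psub} P. Polymerakis, \emph{Spectral estimates and discreteness of spectra under Riemannian submersions}, arXiv:1910.00860.

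\bibitem{P} P. Polymerakis, \emph{Spectral estimates for Riemannian submersions with fibers of basic mean curvature}, arXiv:2003.09843.

\bibitem{Rieffel} M. A. Rieffel, \emph{Induced representations of $C^*$-algebras}, Adv. Math. \textbf{13} (1974), 176--257.

\bibitem{SW} L. Saloff-Coste and W. Woess, \emph{Transition operators on co-compact $G$-spaces}, Rev. Mat. Iberoam. \textbf{22} (2006), 747--799.

\bibitem{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\end{thebibliography}

\end{document}
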